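# Extended electron states in the pinned Frenkel-Kontorova chain at arbitrarily strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously an electron on the golden-mean ground state of the Frenkel-Kontorova (FK) chain in the cantorus regime. For every pinning strength $K\ge5/2$, extended states exist at all small electron couplings $\lambda$, and again on an unbounded set of couplings. At each such coupling the spectrum has Hausdorff dimension one and the dynamical exponent is one. In the Fibonacci model both quantities tend to zero at strong coupling. For large $K$ we locate the first transition to sub-ballistic motion at $\lambda\approx K^2/\pi^2$, so the transport is re-entrant.

---

The FK model, a harmonic chain on a periodic substrate, is the standard example of a structure with two competing lengths. When the substrate strength $K$ passes a critical value $K_c$, its incommensurate ground state changes from an invariant circle of the standard map to a cantorus [1].

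Tong, Li and Hu [2] studied a tight-binding electron on this ground state numerically. They concluded that in the cantorus regime it behaves as in the Fibonacci model: every eigenstate is critical, there is no critical coupling, and the dynamical exponent $\Delta$ varies with $\lambda$. The Fibonacci model is now well understood. Its spectrum has dimension below one at every nonzero coupling [3], and both this dimension and $\Delta$ are $O(1/\ln\lambda)$ at strong coupling [4].

Much less is proved for the FK chain. Avila, Khanin and Leguil [5] obtained absolutely continuous phonon spectrum on analytic invariant circles. In the pinned phase, Ketoja and Satija [6] found a hidden dimer structure and propagating modes by numerical decimation, and reported localization for $\lambda\gg K$. The idea that the pinned chain can carry extended states is theirs. Commuting transfer matrices are a known source of such states [7]. In other Fibonacci-type models the dimension is known to equal one where the trace-map invariant vanishes [8], and for continuum Fibonacci operators it need not tend to zero at strong coupling [9].

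In this Letter we reduce the FK electron problem exactly to a Fibonacci chain with an energy-dependent coupling. We then show that a parity obstruction forces this coupling to vanish on the spectrum at arbitrarily large $\lambda$. The Fibonacci picture of Ref. [2] thereby receives both a precise form and a correction.

The eigenvalue equation is
$$(H\psi)_n=\psi_{n+1}+\psi_{n-1}+\lambda\cos(x_n)\psi_n=E\psi_n ,\tag{1}$$
where $\{x_n\}$ is a recurrent ground state, with mean spacing $2\pi\alpha$, of
$$U=\sum_n \tfrac12(x_{n+1}-x_n-2\pi\alpha)^2+K(1-\cos x_n).$$
Here $\alpha=(\sqrt5-1)/2$ and $\varphi=1/\alpha$. We take $\lambda>0$, since changing its sign only reflects the spectrum.

By Aubry-Mather theory [1], $x_n=h(\theta+n\alpha\pm0)$. The hull function $h$ is strictly increasing, is unique up to a shift of $\theta$, and satisfies $h(\theta+1)=h(\theta)+2\pi$ and
$$h(\theta+\alpha)+h(\theta-\alpha)-2h(\theta)=K\sin h(\theta).\tag{2}$$
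With $v=\cos h$, the transfer matrices are
$$A(\theta)=\begin{pmatrix}E-\lambda v(\theta)&-1\\1&0\end{pmatrix},\qquad A_n(\theta)=A(\theta+(n-1)\alpha)\cdots A(\theta).$$
We call a real energy *extended* if $\sup_{n,\theta}\|A_n(\theta)\|<\infty$. Every nonzero solution then has $|\psi_n|^2+|\psi_{n+1}|^2$ bounded above and away from zero, so its participation ratio does not decay with the chain length.

For a wavepacket started at site $0$ we use the time-averaged mean square displacement
$$\sigma^2(T)=\frac2T\int_0^\infty e^{-2t/T}\sum_n n^2|\psi_n(t)|^2dt\sim T^{2\Delta}.$$
On a ground state symmetric about site $0$, this is the time average of the variance used in Ref. [2]. The spectrum $\Sigma$ does not depend on the ground state.

**Theorem 1.** *Let $K\ge5/2$.*

*(a) There is an extended energy for every sufficiently small $\lambda$.*

*(b) The set of $\lambda$ for which there is an extended energy is unbounded.*

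*(c) Whenever there is an extended energy, $\dim_H\Sigma=1$, and $\sigma^2(T)=T^{2-o(1)}$ for every ground state. That is, $\Delta=1$.*

**Theorem 2.** *Let $0<\epsilon<1/2$ and $\lambda_c=K^2/\pi^2$. For all sufficiently large $K$:*

*(a) If $\lambda\le(1-\epsilon)\lambda_c$, there is exactly one extended energy, $E=\lambda-2\lambda/\lambda_c+O(1/K)$.*

*(b) If $(1+\epsilon)\lambda_c\le\lambda\le\lambda_c/\epsilon$, there is none. Moreover $\dim_H\Sigma\le\beta$ and $\sigma^2(T)\le CT^{2\beta}$ for some $\beta=\beta(K,\lambda)<1$.*

We use three standard facts [10].

- $E\notin\Sigma$ if and only if $\|A_n(\theta)\|$ grows exponentially, uniformly in $\theta$.
- The integrated density of states $k(E)$ is continuous, and $dk$ has support $\Sigma$. Up to a sign and an integer, $k$ is the rotation number of the transfer matrices in units of $\pi$.
- The Lyapunov exponent is given by the Thouless formula $\gamma(z)=\int\ln|z-E'|\,dk(E')$.

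Also, if all products of length at most $N$ have norm at most $\Gamma$ at energy $E$, expansion in $z-E$ gives
$$\|A_n(\theta,z)\|\le\Gamma e^{\Gamma n|z-E|},\qquad n\le N.\tag{3}$$
The letters $c,C$ denote positive constants that may change from line to line.

We begin with the ground state. The estimate of the main gap below follows Mather's method, and hyperbolicity at large $K$ goes back to Goroff [11].

**Lemma 1.** *For $K\ge5/2$ the origin of $\theta$ can be chosen so that $h(\theta+0)+h(-\theta-0)=2\pi$, and $h$ increases only by jumps $g_n>0$ at the points $n\alpha$ mod 1. These satisfy $g_n\le2\pi e^{-\kappa|n|}$ for some $\kappa>0$.*

*Proof.* Minimality gives $2+K\cos x_n\ge0$, so $h$ jumps over $\pi$. Put this jump at $\theta=0$. Uniqueness of $h$ gives the symmetry, so $h(\pm0)=\pi\pm\omega$ and $g_{-n}=g_n$. By (2), $g_{n+1}+g_{n-1}\le(2+K)g_n$. Hence every $g_n$ is positive and $g_1>g_0/(2+K)$. Equation (2) at $\theta=\pm0$ now gives
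$$K\sin\omega=g_0-g_1<2\omega\,\frac{1+K}{2+K}.$$
If $\omega\le\pi/2$, this implies $K(2+K)<\pi(1+K)$, which is false for $K\ge5/2$. So every atom lies within $y_*=\pi-\omega<\pi/2$ of a well bottom.

For $n\ne0$ it follows that $g_{n+1}+g_{n-1}\ge(2+K\cos y_*)g_n$. The maximum principle gives the decay, with $2\cosh\kappa=2+K\cos y_*$.

Finally, differentiate (2) in the sense of measures and integrate over the complement of the orbit $\{n\alpha\}$ in the circle. The left side gives zero. The right side is at least $K\cos y_*$ times the $dh$-mass of that set, so this mass vanishes. ∎

Let $\Omega$ be the circle with each point $n\alpha$ split into $n\alpha\pm0$. It is a Cantor set on which the rotation is minimal. The function $v$ is continuous on $\Omega$, even, and strictly increasing on $(0,\frac12)$, with $v(\frac12)=1$. Its jumps $\delta_n=v(n\alpha+0)-v(n\alpha-0)$ satisfy $0<|\delta_n|\le g_n$ for $n\neq0$.

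The next lemma adapts an argument of Lenz for locally constant potentials [12]. It shows that $\gamma=0$ on $\Sigma$ for every $\lambda$.

**Lemma 2.** *If $E\in\Sigma$, then $\sup_\theta\|A_n(\theta)\|=e^{o(n)}$.*

*Proof.* Let $L=\lim_n n^{-1}\sup_\theta\ln\|A_n(\theta)\|$. Cut the circle at the points $j\alpha$ with $|j|\le Rn$. For $R$ and $n$ large, Lemma 1 gives $\|A_n(\theta)-A_n(\theta')\|\le1$ whenever $\theta$ and $\theta'$ lie in the same arc.

Since $\alpha$ is badly approximable, every orbit visits every arc within $R'n$ steps. For any given $\theta$, each product of length $(R'+1)n$ therefore contains a factor within distance 1 of $A_n(\theta)$. Hence
$$(R'+1)nL\le\ln(2\|A_n(\theta)\|)+R'nL+o(n),$$
uniformly in $\theta$. If $L>0$, the growth is uniformly exponential and $E\notin\Sigma$. ∎

By continuity of a product of fixed large length,
$$\|A_n(\theta)\|\le Ce^{\kappa n/8}\tag{4}$$
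holds in a neighborhood of every $(E,\lambda)$ with $E\in\Sigma$, complex energies included. There the problem reduces to two matrices. The construction uses stable holonomies, a standard tool for hyperbolic systems [13].

**Lemma 3.** *Where (4) holds, there is a unimodular matrix function $B$, continuous on $\Omega$, such that*
$$B(\theta+\alpha)^{-1}A(\theta)B(\theta)=\begin{cases}P,&0<\theta<1-\alpha,\\ Q,&1-\alpha<\theta<1.\end{cases}\tag{5}$$
*All these matrices are analytic in $E$, continuous in $\lambda$, and real for real $E$. With $Z=\mathrm{diag}(1,-1)$,*
$$ZPZ=P^{-1},\qquad ZQZ=Q^{-1},\qquad PQ-QP=\Lambda Z.\tag{6}$$
*Up to an overall sign,*
$$\Lambda(E)=\lambda\sum_{n\ge1}\delta_n\,D(-n+1,n-1),\tag{7}$$
*where $D(i,j)$ is the determinant of $E-H$ restricted to $[i,j]$, at phase $\theta=+0$.*

*Proof.* Write $a_j^\pm=A(j\alpha\pm0)$ and $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $XAX=A^{-1}$ and $a_{-j}^\pm=a_j^\mp$. For $j\ge1$ set
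$$J_j=\lim_{N\to\infty}(a_N^+\cdots a_j^+)^{-1}(a_N^-\cdots a_j^-),\qquad J_{-j}=XJ_{j+1}^{-1}X .$$
By (4), the $N$th increment is $O(e^{\kappa(N-j)/4-\kappa N})$. So the limit exists and $\|J_j-I\|\le Ce^{-\kappa|j|}$. The definitions give
$$a_j^+J_j=J_{j+1}a_j^-\quad(j\ne0,-1),\qquad Xa_j^+J_j=J_{-j}^{-1}Xa_j^-\quad(j\ge1).\tag{8}$$

Define $B$ on $(0,1)$ as the ordered product with jumps $B(j\alpha+0)=J_jB(j\alpha-0)$ for $j\neq0$, normalized by
$$B(\tfrac12)=\begin{pmatrix}1&0\\(E-\lambda)/2&1\end{pmatrix}.$$
The two columns are the initial data $(\psi_0,\psi_{-1})$ of the even and odd solutions of the symmetric chain $\theta=\frac12$.

The partial products converge in the bounded-variation norm. Limits of step functions in this norm form an algebra, which contains the entries of $A$ and $B^{\pm1}$. An element of this algebra is constant on any arc where it has no jump. By (8), the left side of (5) can jump only at $0$ and $1-\alpha$. This proves (5).

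By (8) again, $B(-\theta)^{-1}XA(\theta)B(\theta)$ has no jump at $j\alpha$ for $j\ge1$. Its values at $\theta$ and $-\theta$ are inverse to each other, so it has no jump in $(0,1)$ at all. It therefore equals its value $Z$ at $\frac12$. The map $\theta\mapsto-\theta-\alpha$ preserves both arcs in (5), and the first two identities in (6) follow. Thus $P$ and $Q$ each have equal diagonal entries, which gives the third. Taking determinants,
$$\operatorname{tr}(PQP^{-1}Q^{-1})=2+\Lambda^2.\tag{9}$$

For (7), let $\mathcal A^\pm=a_N^\pm\cdots a_{-N}^\pm$. The two reduced products differ only by the exchange $PQ\leftrightarrow QP$ at sites $0,-1$. Hence
$$2+\Lambda^2=\operatorname{tr}\,J_{N+1}^{-1}\mathcal A^+J_{-N}(\mathcal A^-)^{-1}=\operatorname{tr}\,\mathcal A^+(\mathcal A^-)^{-1}+O(e^{-\kappa N/2}).$$
The two potentials are mirror images. The determinant formula for transfer matrices therefore gives $\mathcal A^+-\mathcal A^-=\Lambda_NX$, with $\Lambda_N=D(-N,N-1)-D(-N+1,N)$. So the last trace is $2+\Lambda_N^2$. Expanding each determinant at its outermost site gives
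$$\Lambda_N=\Lambda_{N-1}+\lambda\delta_ND(-N+1,N-1),\qquad\Lambda_0=0.$$
This proves (7). ∎

Equation (9) is the invariant of the Fibonacci model [14], with $\Lambda(E)$ in place of the coupling constant. Put $M_0=P$, $M_1=Q$ and $M_{n+1}=M_{n-1}M_n$. Every pair $M_n,M_{n+1}$ satisfies (9).

Let $\Pi_j$ be the product of the first $j$ reduced matrices, starting at $\theta=\alpha$. With $F_1=1$, $F_2=2,\dots$ the Fibonacci numbers, $M_n=\Pi_{F_n}$ and
$$\Pi_{F_n+j}=\Pi_jM_n\qquad(n\ge2,\ j\le F_{n-1}).\tag{10}$$
Every word of length $N$ in the chain occurs in every stretch of $CN$ letters. Bounds on the $\Pi_j$ therefore give bounds at all phases.

If $\Lambda(E)=0$ and $P$ or $Q$ is elliptic, both are rotations in a common basis, and $E$ is extended. For a converse, consider a block of $N$ sites. Let $d^2$ be the Gram determinant, over that block, of two real solutions with Wronskian one.

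**Lemma 4.** *On a compact set of real energies where (4) holds and $\Lambda\ne0$, there is $\beta<1$ such that $d\ge cN^{1/\beta}$ for every block with $N\ge2$. In particular, $\Lambda$ vanishes at every extended energy.*

*Proof.* Let $S_n=\sum_{j<F_n}\Pi_j^{T}\Pi_j$ and $d_n=\sqrt{\det S_n}$. Since $B$ is bounded and words recur as just stated, it suffices to prove $d_n\ge c\varphi^{n/\beta}$.

Regard $p_n=S_n/d_n$ as a point of the hyperbolic plane. Let $r_n$ be its distance from $M_n^Tp_{n-1}M_n$. By (10), $S_{n+1}=S_n+M_n^TS_{n-1}M_n$. So $p_{n+1}$ lies on the geodesic segment joining these two points, and
$$d_{n+1}^2=d_n^2+d_{n-1}^2+2d_nd_{n-1}\cosh r_n .$$
It follows that $M_n$ moves $p_n$ by at most $r_{n-1}+r_n$, and $M_{n+1}$ moves it by at most $r_n+r_{n+1}$. By (9), their commutator moves every point by at least $\ell>0$, where $2\cosh(\ell/2)=2+\Lambda^2$. Hence one of any three consecutive $r_j$ is at least $\ell/8$.

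For that index $d_{j+1}\ge d_j+(1+c)d_{j-1}$, and for every index $d_{j+1}\ge d_j+d_{j-1}$. Thus $w_n=d_n+\alpha d_{n-1}$ satisfies $w_{n+1}\ge\varphi w_n$ and $w_{n+2}\ge(\varphi^4+c)w_{n-2}$. This proves the bound. An extended energy lies in $\Sigma$ and has $d\le CN$, so $\Lambda=0$ there. ∎

**Proof of Theorem 1(a).** At $\lambda=0$ and $E=2\cos q$, the sum in (7) is $\sum_{n\geq1}\delta_n\sin(2nq)/\sin q$. This is an odd analytic function of $E$, and it is not identically zero. So it has opposite signs at $\pm E_1$ for some small $E_1$, and $\Lambda$ has a zero in $(-E_1,E_1)$ for all small $\lambda$. There $Q$ is elliptic, because $\operatorname{tr}Q\to E$ as $\lambda\to0$. ∎

At strong coupling we use the gaps of the spectrum. Measure directions in the plane in units of $\pi$, and lift the action of each matrix to an increasing map of $\mathbb R$. Adding 1 to a lift changes the sign of the matrix. Write $\tau$ for the translation number.

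On an energy interval where (4) holds, choose lifts $\tilde P,\tilde Q$ continuous in $E$. The rotation number of the reduced chain is
$$\rho(\tilde P,\tilde Q)=\lim_n\tau(\tilde M_n)/F_n .$$
The defect $\tau(\tilde M_{n+1})-\tau(\tilde M_n)-\tau(\tilde M_{n-1})$ is universally bounded. Therefore $\rho$ is continuous in the pair, and $\tau(\tilde M_{n+1})-\varphi\tau(\tilde M_n)$ is bounded. Also
$$\rho(\tilde M_n,\tilde M_{n+1})=\varphi^n\rho,\qquad \rho(\tilde P+l,\tilde Q+m)=\rho+\alpha^2l+\alpha m .\tag{11}$$
If the pair has a common real eigenvector, then $\rho=\alpha^2\tau(\tilde P)+\alpha\tau(\tilde Q)$, and both translation numbers are integers.

Since $\Omega$ is totally disconnected, $B$ has a continuous lift. The lifted form of (5) then holds up to a continuous integer function of $\theta$, independent of $E$. Consequently
$$\rho(E)=\pm k(E)+\rho_0,\qquad\rho_0\in\mathbb Z+\alpha\mathbb Z.\tag{12}$$
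We call $E$ a *closed gap* if $k(E)\in(\mathbb Z+\alpha\mathbb Z)\cap(0,1)$ and no other energy has the same value of $k$.

**Lemma 5.** *Every closed gap is an extended energy.*

*Proof.* By (11) and (12), choose the lifts so that $\rho(E)=0$. Then $\rho$ takes both signs arbitrarily near $E$. Put $f_n(t)=\tilde M_n(t)-t$. If $f_n(t)$ and $f_{n+1}(t)$ were both positive, both maps would preserve $[t,\infty)$ at all nearby energies, forcing $\rho\ge0$ there. The negative case is the same. Hence
$$f_nf_{n+1}\le0\quad\text{everywhere, for all }n.\tag{13}$$

We first show that $P$ and $Q$ commute. If some $f_n$ takes both signs, $M_n$ is hyperbolic, and by (13) $M_{n+1}$ fixes both of its eigendirections. If some $f_n$ vanishes identically, $M_n=I$. In either case $\Lambda=0$.

Otherwise the $f_n$ have alternating signs. Let $Y_n$ be whichever of $\tilde M_n^{\pm1}$ satisfies $Y_n(t)\ge t$. The recursion says that $Y_n$ is the product of $Y_{n+1}$ and $Y_{n+2}$ in some order. Hence $Y_n\ge Y_{n+1}$ and $Y_n\ge Y_{n+2}^2$, so $\tau(Y_n)\to0$. No $M_n$ is hyperbolic, so $\operatorname{tr}M_n=2\cos\pi\tau(Y_n)\to2$. For three consecutive traces $x,y,z$, Fricke's identity gives $\Lambda^2=x^2+y^2+z^2-xyz-4$, which tends to zero. Thus $\Lambda=0$ again.

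If $P$ or $Q$ is elliptic, we are done. If neither is, they share a real eigenvector, and $\rho=0$ forces $\tau(\tilde P)=\tau(\tilde Q)=0$. Then $\tilde M_n$ is the time-$t_n$ map of a single one-parameter group, with $t_{n+1}=t_n+t_{n-1}$. By (13), $t_nt_{n+1}\le0$ for all $n$, so $t_n=(-\alpha)^nt_0$. By (10) each $\Pi_j$ is a product of distinct $M_n$, so the $\Pi_j$ are bounded. ∎

Each open gap carries a parity. For $E\notin\Sigma$ and $\theta=\frac12$, expand the solution decaying at $-\infty$ in the even and odd solutions, with coefficients $c_e$ and $c_o$. Neither coefficient vanishes, since otherwise this solution would be an eigenfunction. So
$$\chi=\operatorname{sgn}(c_ec_o)=\operatorname{sgn}\big[\psi_0(\psi_{-1}-\psi_1)\big]$$
is locally constant in $(E,\lambda)$ off the spectrum.

**Lemma 6.** *Let (4) hold and $\Lambda\ne0$ on a compact interval $I$. Let $E\in I\setminus\Sigma$ have $\rho(E)=\alpha^2l+\alpha m$ with integers $l,m$. If $|l-m|$ exceeds a constant depending on $I$, then*
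$$\chi=(-1)^{l-m}\operatorname{sgn}\Lambda\,\operatorname{sgn}(l-m).\tag{14}$$

*Proof.* The lifts $P_0=\tilde P-l$ and $Q_0=\tilde Q-m$ have rotation number zero. The unstable direction of the reduced chain has a continuous lift $u:\Omega\to\mathbb R$. It is invariant under $P_0,Q_0$ up to a continuous integer function of mean zero.

Such a function is an integer combination of 1 and the indicators of the arcs $[j\alpha,(j+1)\alpha)$. These arcs are translates of one another along the orbit. So the function is $c_1+c_2\mathbf 1_{[0,\alpha)}$ plus an integer coboundary, and mean zero forces $c_1=c_2=0$. We may therefore take $u$ exactly invariant.

By (6), the map $t\mapsto-t$ conjugates $P_0$ and $Q_0$ to their inverses. Hence $-u(-\theta)$ is an invariant lift of the stable direction. The sum $u(\theta)+u(-\theta)$ is thus never an integer. Its integer part is continuous and invariant, so it is a constant $n_0$. Taking $\theta=\frac12$ gives $\chi=(-1)^{n_0}$.

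Let $b_j=u(j\alpha+0)-u(j\alpha-0)$. For $j<0$ the two phases have the same past, so these $b_j$ all equal one integer. That integer is zero by continuity of $u$. With $t=u(-\alpha)$,
$$b_0=Q_0(t)-P_0(t)=l-m+O(1),\qquad b_1=P_0Q_0(t)-Q_0P_0(t).$$
All later jumps have the sign of $b_1$, because the same increasing maps act on both sides.

By uniform hyperbolicity, $u$ varies by $O(e^{-cn})$ on each arc cut out by the points $j\alpha$ with $|j|\le n$. Going once around the circle therefore gives $\sum_jb_j=0$. So $\operatorname{sgn}b_1=-\operatorname{sgn}(l-m)$ when $|l-m|$ is large.

Both numbers $u(\alpha\pm0)+t$ lie in $(n_0,n_0+1)$, so $|b_1|<1$. For $\xi=(\cos\pi t,\sin\pi t)^T$, equation (6) gives
$$\det(QP\xi,PQ\xi)=\Lambda\det(QP\xi,Z\xi).$$
The left side has the sign of $\sin\pi b_1$. The determinant on the right has the sign of $-\sin\pi[t+u(\alpha-0)+l+m]$, which is $-(-1)^{l+m}\chi$. This proves (14). ∎

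**Proof of Theorem 1(b).** Suppose that no $\lambda\ge\lambda_0$ has an extended energy. Consider the labels $k_j=2\{j\alpha\}$, where $j\neq0$ and the fractional part $\{j\alpha\}$ is below $\frac12$. By Lemma 5, the gap with label $k_j$ is open for all $\lambda\ge\lambda_0$. Its parity is therefore independent of $\lambda$ in that range.

We compute this parity as $\lambda\to\infty$ with $j$ fixed. Let $e$ be the midpoint of the jump of $v$ at $j\alpha$, and put $E=\lambda e$. Every value of the potential is at distance at least $\lambda|\delta_j|/2$ from $E$. For large $\lambda$, then, $E\notin\Sigma$ and $k(E)=|\{v<e\}|=k_j$. The solution decaying at $-\infty$ has $|\psi_{-1}|\le|\psi_0|$, and
$$\psi_{-1}-\psi_1=\lambda(1-e)\psi_0+2\psi_{-1}.$$
Hence $\chi=+1$ for every $j$, and the same holds at $\lambda_0$.

At $\lambda_0$, choose $E\in\Sigma$ with $k(E)\notin\mathbb Z+\alpha\mathbb Z$. If $\Lambda(E)$ vanished, (12) would exclude a common real eigenvector. Then $P$ or $Q$ would be elliptic and $E$ would be extended. So $\Lambda$ has a fixed sign on an interval $I$ around $E$, and $k(I)$ has nonempty interior.

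This interior contains labels $k_j$ with arbitrarily large positive $j$, and others with arbitrarily large negative $j$. By (12), their gaps have $l-m=\pm2j+\text{const}$. Lemma 6 gives these two families opposite parities, a contradiction. ∎

We next consider quantum diffusion. Write $G_n=\langle n|(H-E-i/T)^{-1}|0\rangle$. Parseval's identity gives
$$\sigma^2(T)=\frac1{\pi T}\int\sum_nn^2|G_n|^2dE,\qquad \frac1{\pi T}\int\sum_n|G_n|^2dE=1.\tag{15}$$

**Proof of Theorem 1(c).** Let $E_0$ be extended and fix a small $\epsilon>0$. For large $\nu$ put $\eta=\alpha^\nu$ and $I=[E_0-\eta,E_0+\eta]$. On $I$ we have $|\Lambda|\le C\eta$ by Lemma 4. By (3), reduced products of length at most $F_{\nu+2}$ are bounded there by a constant $\Gamma\ge2$ independent of $\nu$.

The interval $\rho(I)$ has length at least $c\eta$. Indeed, a solution at $E_0$ multiplied by a tent function of width $C/\eta$ satisfies $\|(H-E_0)\psi\|\le\eta\|\psi\|$. Such functions with well separated supports show that $I$ carries $k$-mass at least $c\eta$.

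Let
$$\mathcal L=\{\alpha^2l+\alpha m:\ l,m\in\mathbb Z,\ |m-\varphi l|\le C_0\},$$
where $C_0$ exceeds the supremum of $|\tau(\tilde M_{n+1})-\varphi\tau(\tilde M_n)|$ near $E_0$. This set has boundedly many points in each unit interval. For a small $s>0$, call $\rho$ *admissible* if
$$\operatorname{dist}(\varphi^n\rho,\mathcal L)\ge s\qquad\text{for all }n\ge\nu .\tag{16}$$

*Step 1. For small $s$, independent of $\nu$, the admissible points of $\rho(I)$ have dimension at least $1-\epsilon$.*

Fix a large integer $p$. We construct nested closed intervals. Those of generation $i$ have length $\sqrt s\,\alpha^{\nu+ip}$ and satisfy (16) for $n\le\nu+ip$. An interval of generation zero exists for small $s$, since $|\rho(I)|\ge c\eta$.

Each interval contains $\lfloor\varphi^p\rfloor$ candidates for the next generation. At level $n=\nu+ip+j$, condition (16) fails on at most $C(\sqrt s\varphi^j+1)$ subintervals. Each of these meets at most $C(\sqrt s\varphi^{p-j}+1)$ candidates. Summing over $1\le j\le p$, we discard at most
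$$C(ps\varphi^p+\sqrt s\varphi^p+p)$$
candidates. This is less than half of them if $p$ is large and then $s$ is small. The mass distribution principle gives dimension at least $1-O(1/p)$.

*Step 2. If $\eta$ is small and $\rho(E)$ is admissible, then $\|A_n(\theta,E)\|\le Cn^\epsilon$.*

We claim that if $n\ge\nu$ and $M_n,M_{n+1}$ have norms at most $\Gamma$ in some unimodular basis, then one of them has $|\operatorname{tr}|\le2-c$, with $c=c(s)>0$. If not, take counterexamples with $\eta\to0$ and $c\to0$. Subtract from their lifts the integers $l,m$ nearest to the translation numbers, and pass to a limit. The limiting matrices are non-elliptic and have commutator trace 2. So they share a real eigenvector, and their rotation number is zero. Then $\varphi^n\rho-\alpha^2l-\alpha m\to0$ with $|m-\varphi l|\le C_0$, contrary to (16).

Choose a basis in which the elliptic member is a rotation by $\vartheta$, where $|\sin\vartheta|\ge c$. For the other member $Y$, equation (9) becomes
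$$\Lambda^2=\sin^2\vartheta\,\big(\|Y\|-\|Y\|^{-1}\big)^2 .$$
Thus $M_n$, $M_{n+1}$ and $M_{n+2}$ all have norm $1+O(\eta)$ in this basis. The claim now applies to $M_{n+1},M_{n+2}$, and the next change of basis has norm $1+O(\eta)$. The constants do not depend on $n$.

Start this induction at $n=\nu$. By (10), the largest norm of $\Pi_j$ for $j\le F_{n+1}$, measured in the current basis, grows by a factor $1+O(\eta)$ per level. Hence $\|\Pi_j\|\le Cj^{C\eta}$, which proves Step 2.

*Step 3. Dimension and transport.*

Let $S\subset I$ be the set of energies with admissible $\rho$. By Step 2, $S\subset\Sigma$. For $E\in S$, the Thouless formula and (3) give
$$\tfrac12\ln2\,\big[k(E+N^{-1})-k(E-N^{-1})\big]\le\gamma(E+i/N)\le CN^{\epsilon-1}.$$
So $\rho$ is $(1-\epsilon)$-Hölder on $S$, and $\dim_HS\ge(1-\epsilon)^2$. Since $\epsilon$ is arbitrary, $\dim_H\Sigma=1$.

We finish by the method of Damanik and Tcheremchantsev [15]. For large $T$, the $1/T$-neighborhood of $S$ has measure at least $T^{-2\epsilon}$. For $E$ in it, (3) bounds the transfer matrices at $E+i/T$ by $CT^\epsilon$ up to length $N=T^{1-\epsilon}$. The resolvent equation at site $0$ gives $|G_{-1}|+|G_0|+|G_1|\ge c$. Propagating to the left or right gives $\sum n^2|G_n|^2\ge cN^3T^{-2\epsilon}$.

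By (15), $\sigma^2(T)\ge cT^{2-7\epsilon}$. The bound $\sigma^2(T)\le CT^2$ holds for any potential. ∎

For the opposite case we use a length scale introduced by Jitomirskaya and Last and by Killip, Kiselev and Last [16].

**Lemma 7.** *If $\Lambda$ has no zero on $\Sigma$, then $\sigma^2(T)\le CT^{2\beta}$ and $\dim_H\Sigma\le\beta$ for some $\beta<1$.*

*Proof.* Lemma 4 applies on a compact neighborhood of $\Sigma$. Energies outside it contribute $O(1)$ to $\sigma^2$, by the Combes-Thomas estimate. For $E$ inside it and $n\ge1$, put $\Theta_n=\sum_{j\ge n}|G_j|^2$. Green's identity gives $|\operatorname{Im}G_n\overline{G}_{n-1}|=\Theta_n/T$.

Adding a site to a block multiplies $d$ by a bounded factor. By Lemma 4 there is therefore a block starting at $n$, of length $N\le CT^\beta$, with $T\le d\le CT$. Let $\psi$ solve (1) at the real energy $E$ and agree with $G$ at $n-1$ and $n$. With norms taken over the block,
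$$\|\psi\|^2\ge2d\,|\operatorname{Im}G_n\overline G_{n-1}|,\qquad\|\psi\|\le(1+d/T)\|G\|.$$
The first inequality follows from the Gram determinant of $\operatorname{Re}\psi$ and $\operatorname{Im}\psi$. The second is variation of constants, whose kernel has Hilbert-Schmidt norm $d$ by the Cauchy-Binet formula.

Together they give $\Theta_{n+N}\le(1-c)\Theta_n$. The same holds on the left half-line, and (15) yields $\sigma^2\le CT^{2\beta}$.

This decay also gives $\gamma(E+i/T)\ge cT^{-\beta}$, while $\gamma(E)=0$ on $\Sigma$. Let $\beta<\beta'<1$. By the Thouless formula, every $E\in\Sigma$ is then the center of arbitrarily short intervals of radius $x$ and $k$-mass at least $x^{\beta'}$. The Vitali covering lemma gives $\dim_H\Sigma\le\beta'$. ∎

**Proof of Theorem 2.** Put $\mu=2\lambda/\lambda_c$ and $E'=E-\lambda$. The proof of Lemma 1 gives $K\sin y_*\le2\pi$. So for large $K$ we have $y_*=O(1/K)$ and $|\delta_n|\le CK^{-1}(2/K)^{|n|}$.

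By (2), the displacement of an atom from its well bottom is
$$\frac{2\pi}{K}\big(\lfloor\theta+\alpha\rfloor-2\lfloor\theta\rfloor+\lfloor\theta-\alpha\rfloor\big)+O(K^{-2}).$$
Up to $O(\mu/K)$, the function $\lambda v-\lambda$ is therefore $0$ on $(1-\alpha,\alpha)$ and $-\mu$ elsewhere. Sites of the second kind occur in adjacent pairs, so the chain has a dimer structure, as observed in Ref. [6].

For bounded $\mu$ and bounded complex $E'$, the matrices $A$ are bounded, so (4) holds for large $K$. The first term dominates (7):
$$\pm\Lambda/\mu=E'+\mu+O(1/K).$$
By Rouché's theorem, $\Lambda$ has exactly one zero in a fixed disc containing the spectrum. It is real and lies at $E'=-\mu+O(1/K)$.

Let $A_s$ and $A_d$ be the one-step matrices with traces $E'$ and $E'+\mu$. In the construction of Lemma 3, $J_1=A_d^{-1}A_s+O(1/K)$ and $\sum_{j\ne0,1}\|J_j-I\|=O(1/K)$. After a common bounded conjugation,
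$$Q=A_s+O(1/K),\qquad P=A_s^{-1}A_d^2+O(1/K).$$
At the zero of $\Lambda$ we thus have $\operatorname{tr}Q=-\mu+O(1/K)$ and $P=-Q^{-1}+O(1/K)$.

If $\mu\le2-2\epsilon$, then $Q$ is elliptic and this energy is extended. By Lemma 4 it is the only one.

If $\mu\ge2+2\epsilon$, then $Q$ has an eigenvalue $q$ with $|q|\ge1+c$, and $P$ is diagonal in the same basis. Products grow at the rate $(\alpha-\alpha^2)\ln|q|+O(1/K)>0$. By Lemma 2 the zero lies outside $\Sigma$, and Lemmas 4 and 7 give (b). ∎

To summarize, near its spectrum the electron on the FK cantorus is exactly a Fibonacci chain with the coupling (7). Mirror symmetry forces this coupling to vanish in the spectrum at weak $\lambda$, and the parities of the gaps force it to vanish again at arbitrarily large $\lambda$. For large $K$, the exponent $\Delta$ equals one up to $\lambda\approx K^2/\pi^2$, then falls below one, and later returns to one on an unbounded set of couplings.

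The condition $K\ge5/2$ enters Theorem 1 only through Lemma 1, so the theorem holds wherever the conclusion of that lemma does. We have not proved that conclusion for $K_c<K<5/2$, a range that contains the value $K=1.6$ simulated in Ref. [2]. We have also not determined whether the large couplings in Theorem 1(b) fill intervals.

---

[1] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983); J. N. Mather, Topology **21**, 457 (1982); V. Bangert, Dynamics Reported **1**, 1 (1988).

[2] P. Tong, B. Li, and B. Hu, Phys. Rev. Lett. **88**, 046804 (2002).

[3] D. Damanik, A. Gorodetski, and W. Yessen, Invent. Math. **206**, 629 (2016).

[4] D. Damanik, M. Embree, A. Gorodetski, and S. Tcheremchantsev, Commun. Math. Phys. **280**, 499 (2008); D. Damanik and S. Tcheremchantsev, J. Amer. Math. Soc. **20**, 799 (2007).

[5] A. Avila, K. Khanin, and M. Leguil, arXiv:2004.09137.

[6] J. A. Ketoja and I. I. Satija, *Hidden dimer in the Frenkel-Kontorova model*, arXiv:cond-mat/9802149.

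[7] D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990); E. Maciá and F. Domínguez-Adame, Phys. Rev. Lett. **76**, 2957 (1996).

[8] W. N. Yessen, arXiv:1111.0953; D. Damanik, J. Fillman, and A. Gorodetski, arXiv:1212.5844.

[9] D. Damanik, M. Embree, J. Fillman, A. Gorodetski, and M. Mei, arXiv:2603.24462.

[10] R. Johnson, J. Differential Equations **61**, 54 (1986); D. Damanik and J. Fillman, *One-Dimensional Ergodic Schrödinger Operators I* (AMS, 2022).

[11] J. N. Mather, Ergodic Theory Dynam. Systems **4**, 301 (1984); D. L. Goroff, ibid. **5**, 337 (1985).

[12] D. Lenz, Commun. Math. Phys. **227**, 119 (2002).

[13] C. Bonatti, X. Gómez-Mont, and M. Viana, Ann. Inst. H. Poincaré C **20**, 579 (2003).

[14] M. Kohmoto, L. P. Kadanoff, and C. Tang, Phys. Rev. Lett. **50**, 1870 (1983).

[15] D. Damanik and S. Tcheremchantsev, Commun. Math. Phys. **236**, 513 (2003).

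[16] S. Jitomirskaya and Y. Last, Acta Math. **183**, 171 (1999); R. Killip, A. Kiselev, and Y. Last, Amer. J. Math. **125**, 1165 (2003).
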